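\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gbar}{\overline{\mathcal{G}}}

\title{A short proof of near independence for\\
  multiple conditional randomization tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
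We revisit the general sufficient condition of Zhang and Zhao for
several conditional randomization tests on one dataset to have nearly
independent p-values. The original proof is an induction over the Hasse
diagram of the conditioning sets. We prove the same theorem by centring
each rejection indicator within its conditioning set and expanding one
product, in which every term but the constant has mean zero. No
induction or ordering of the tests is needed. The same calculation shows
that the p-values become exactly independent when ties are broken at
random.
\end{abstract}

\section{Introduction}\label{sec:intro}

A randomization test compares an observed statistic with the values it
would have taken under other treatment assignments
\citep{fisher1935}. When the null hypothesis determines only some of
these values, the comparison can be confined to a suitable set of
assignments. The resulting \emph{conditional randomization test} (CRT)
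is a standard tool in experiments with interference
\citep{athey2018,basse2019}.

One experiment may support several CRTs, and their p-values
$P^{(1)},\dots,P^{(K)}$ are then computed from the same assignment.
Following \citet{zhang2025}, we call them \emph{nearly independent} if
\begin{equation}\label{eq:near}
  \Prob\big(P^{(1)}\le\alpha^{(1)},\dots,P^{(K)}\le\alpha^{(K)}\big)
  \le \prod_{k=1}^K\alpha^{(k)}
  \quad\text{for all }\alpha^{(1)},\dots,\alpha^{(K)}\in[0,1].
\end{equation}
Two examples show how this property can arise.

\begin{example}[Tests in a fixed order]\label{ex:fixed}
The assignment is revealed in stages, described by discrete summaries
$V^{(1)},\dots,V^{(K)}$ with finitely many values. Test $k$ conditions
on the first $k-1$ stages, and its statistic involves only the first
$k$. \citet{zhang2025} use this scheme to study lagged and spillover
effects and to explain the evidence factors of \citet{rosenbaum2017}.
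\end{example}

\begin{example}[Tests in an adaptive order]\label{ex:adaptive}
Three sites receive binary assignment vectors $\bm Z_1,\bm Z_2,\bm Z_3$.
Test 1 is unconditional and involves only $\bm Z_1$. A rule applied to
$\bm Z_1$ then selects a site $a\in\{2,3\}$; call the other site $b$.
Test $a$ conditions on $\bm Z_1$ and involves $(\bm Z_1,\bm Z_a)$, while
test $b$ conditions on $(\bm Z_1,\bm Z_a)$ and may involve all three
sites. Which of tests 2 and 3 has the smaller conditioning set now
depends on the assignment.
\end{example}

In Example~\ref{ex:fixed}, inequality \eqref{eq:near} follows by
integrating out the tests from last to first. This backward argument is
familiar from adaptive trials \citep{brannath2002}, conformal prediction
\citep{vovk2009} and sequential model selection \citep{fithian2015}. The
general theorem of \citet[Theorem~3 in the arXiv version]{zhang2025}
goes further: the order of nesting may vary with the assignment, and the
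statistics need only be conditionally independent. Their proof, the only
earlier one we know, arranges the conditioning sets in a Hasse diagram
and tracks which tests belong to the ancestors and descendants of each
node. It takes four lemmas, the last of which is an induction from the
leaves to the roots.

In this article we prove that theorem without integrating out the tests
one at a time. We bound the $k$th rejection indicator by
$\alpha^{(k)}+D^{(k)}$, where $D^{(k)}$ has mean zero on each
conditioning set of test $k$, and observe that every product of distinct
$D^{(k)}$'s has mean zero. Variables with this property form a
\emph{multiplicative system} \citep{alexits1961}, and the device of
bounding factors by affine functions of such variables and multiplying
out is classical; see \citet{azuma1967}. Our contribution is to notice
that the two conditions of Zhang and Zhao produce such a system. We
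share two elementary observations with their proof: overlapping
conditioning sets are nested, and within a conditioning set a p-value is
a function of its statistic. Both are derived below.

Section~\ref{sec:single} fixes the notation for one test, and
Section~\ref{sec:multiple} contains the theorem and its proof.
Section~\ref{sec:exact} draws a stronger conclusion from the same
calculation.

\section{Review: One conditional randomization test}\label{sec:single}

Write $\bm Z\in\cZ$ for the treatment assignment and $\bm W$ for the
table of potential outcomes of all units under all assignments.

\begin{assumption}[Randomization]\label{as:rand}
The assignment $\bm Z$ is independent of $\bm W$ and has a known
density that is positive on $\cZ$.
\end{assumption}

\begin{definition}\label{def:crt}
A CRT consists of a real statistic $T=t(\bm Z,\bm W)$ and a partition
$\cR$ of $\cZ$ into finitely many measurable \emph{conditioning sets}.
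Let $\cS_{\bm z}$ be the conditioning set containing $\bm z$. The
p-value is
\begin{equation}\label{eq:pvalue}
  P=F_{\cS_{\bm Z}}(T),\qquad\text{where}\quad
  F_{\cS}(x)=\Prob(T\le x\mid \bm Z\in\cS,\bm W).
\end{equation}
\end{definition}

Thus $P$ is the chance that a fresh assignment, drawn from the design
restricted to $\cS_{\bm Z}$, gives a statistic no larger than the
observed one. A null hypothesis is needed only to compute $P$ from the
data, so none appears in the results below.

We identify a set $\cS\subseteq\cZ$ with the event $\{\bm Z\in\cS\}$ and
write $\cG=\sigma(\cR)$. Conditional statements hold almost surely, and
sets of probability zero are ignored. We will use the following standard
fact, whose brief proof is in Appendix~\ref{app:valid}.

\begin{theorem}\label{thm:valid}
Under Assumption~\ref{as:rand},
$\Prob(P\le\alpha\mid\cG,\bm W)\le\alpha$ for every $\alpha\in[0,1]$.
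\end{theorem}

\section{Multiple conditional randomization tests}\label{sec:multiple}

Now take $K$ CRTs, and attach the superscript $(k)$ to the objects
belonging to test $k\in[K]=\{1,\dots,K\}$. For nonempty
$\cJ\subseteq[K]$, put
\[
  \underline{\cR}^{\cJ}
  =\Big\{\bigcap_{k\in\cJ}\cS^{(k)}_{\bm z}:\bm z\in\cZ\Big\},
  \qquad
  \overline{\cR}
  =\Big\{\bigcup_{k\in[K]}\cS^{(k)}_{\bm z}:\bm z\in\cZ\Big\},
\]
and let $\underline{\cG}^{\cJ}$ and $\Gbar$ be the $\sigma$-algebras
they generate. The collection $\underline{\cR}^{\cJ}$ is the common
refinement of the partitions $\cR^{(k)}$, $k\in\cJ$.

\begin{theorem}[\citealp{zhang2025}]\label{thm:main}
Let Assumption~\ref{as:rand} hold, and suppose that
\begin{gather}
  \underline{\cR}^{\{j,k\}}\subseteq\cR^{(j)}\cup\cR^{(k)}
  \quad\text{for all }j\ne k,\label{eq:nested}\\
  (T^{(k)})_{k\in\cJ}\text{ are independent given }
  \underline{\cG}^{\cJ},\bm W
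  \quad\text{for all nonempty }\cJ\subseteq[K].\label{eq:indep}
\end{gather}
Then, for all $\alpha^{(1)},\dots,\alpha^{(K)}\in[0,1]$,
\begin{equation}\label{eq:main}
  \Prob\big(P^{(1)}\le\alpha^{(1)},\dots,P^{(K)}\le\alpha^{(K)}
  \mid\Gbar,\bm W\big)\le\prod_{k=1}^K\alpha^{(k)}.
\end{equation}
In particular, \eqref{eq:near} holds both given $\bm W$ and
unconditionally.
\end{theorem}

\begin{proof}
Condition on $\bm W$ throughout, and set
\[
  \psi^{(k)}=1_{\{P^{(k)}\le\alpha^{(k)}\}},\qquad
  D^{(k)}=\psi^{(k)}-\E\big(\psi^{(k)}\mid\cG^{(k)}\big).
\]

\emph{Step 1: Nesting.} The only members of $\cR^{(j)}\cup\cR^{(k)}$
containing $\bm z$ are $\cS^{(j)}_{\bm z}$ and $\cS^{(k)}_{\bm z}$, so
by \eqref{eq:nested} their intersection is one of the two. That is,
conditioning sets that meet are nested. Hence every set in
$\underline{\cR}^{\cJ}$ is a conditioning set of some test in $\cJ$, and
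every $\cC=\bigcup_k\cS^{(k)}_{\bm z}$ is a conditioning set too. No
conditioning set is strictly larger than $\cC$, for it would contain
$\bm z$ and so appear in the union. Any conditioning set that meets
$\cC$ therefore lies inside it, which gives
$\Gbar\subseteq\cG^{(k)}\subseteq\underline{\cG}^{\cJ}$ for $k\in\cJ$.

\emph{Step 2: Products have mean zero.} Let $\cJ\ne\emptyset$ and
$\cA\in\underline{\cR}^{\cJ}$. On $\{\bm Z\in\cA\}$ the conditioning set
of each test $k\in\cJ$ is fixed, so by \eqref{eq:pvalue} the variable
$D^{(k)}$ is a function of $T^{(k)}$ alone. By \eqref{eq:indep},
\begin{equation}\label{eq:zero}
  \E\Big(\prod_{k\in\cJ}D^{(k)}\Bigm|\bm Z\in\cA\Big)
  =\prod_{k\in\cJ}\E\big(D^{(k)}\mid\bm Z\in\cA\big)=0,
\end{equation}
because $\cA\in\cR^{(j)}$ for some $j\in\cJ$, and $D^{(j)}$ is centred
on each set in $\cR^{(j)}$. As $\Gbar\subseteq\underline{\cG}^{\cJ}$,
the product also has mean zero given $\Gbar$.

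\emph{Step 3: Expansion.} Theorem~\ref{thm:valid} gives
$0\le\psi^{(k)}\le\alpha^{(k)}+D^{(k)}$. Multiplying these inequalities
and expanding,
\begin{align*}
  \E\Big(\prod_{k=1}^K\psi^{(k)}\Bigm|\Gbar\Big)
  &\le\E\Big\{\prod_{k=1}^K\big(\alpha^{(k)}+D^{(k)}\big)
     \Bigm|\Gbar\Big\}\\
  &=\sum_{\cJ\subseteq[K]}\Big(\prod_{k\notin\cJ}\alpha^{(k)}\Big)\,
     \E\Big(\prod_{k\in\cJ}D^{(k)}\Bigm|\Gbar\Big)
   =\prod_{k=1}^K\alpha^{(k)},
\end{align*}
since by Step 2 only $\cJ=\emptyset$ contributes. This is
\eqref{eq:main}, and the last assertion follows by taking expectations.
\end{proof}

The index $j$ in Step 2 may change with $\cJ$ and $\cA$. We never need
to know which factor in \eqref{eq:zero} vanishes, and this is why the
proof keeps no record of how the conditioning sets are ordered.

Both examples in Section~\ref{sec:intro} satisfy the conditions. At each
assignment, the conditioning sets shrink in the order in which the tests
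are run, so \eqref{eq:nested} holds. A set
$\cA\in\underline{\cR}^{\cJ}$ is the conditioning set of the last test
in $\cJ$ to be run. Given $\bm W$, the statistics of the other tests in
$\cJ$ are constant on $\cA$, so \eqref{eq:indep} holds as well.

\section{Exact independence after tie-breaking}\label{sec:exact}

The bound \eqref{eq:near} does not by itself justify every rule for
combining independent p-values. For instance, if $U$ is uniform on
$[0,1]$, the pair $(U,1-U)$ satisfies \eqref{eq:near}. Its product never
exceeds $1/4$, so Fisher's combined p-value never exceeds
$(1+\log4)/4<0.6$ and is invalid. What such rules need is stochastic
dominance over the uniform distribution on the cube. For tests in a
fixed order, results of this kind are known
\citep{brannath2002,rosenbaum2011}. Our calculation gives it under the
general conditions.

Let $\xi^{(1)},\dots,\xi^{(K)}$ be independent uniform variables on
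$[0,1]$, drawn independently of $(\bm Z,\bm W)$. Write
$F^{(k)}$ for the distribution function in \eqref{eq:pvalue} that test
$k$ uses at $\bm Z$, and define the randomized p-value
\[
  U^{(k)}=(1-\xi^{(k)})\,F^{(k)}(T^{(k)}-)+\xi^{(k)}F^{(k)}(T^{(k)})
  \le P^{(k)}.
\]

\begin{proposition}\label{prop:exact}
Under the conditions of Theorem~\ref{thm:main}, the variables
$U^{(1)},\dots,U^{(K)}$ are independent and uniform on $[0,1]$ given
$\Gbar$ and $\bm W$. Consequently, if $g$ is measurable and
nondecreasing in each argument, then for every real $c$,
\[
  \Prob\big\{g(P^{(1)},\dots,P^{(K)})\le c\mid\Gbar,\bm W\big\}
  \le\operatorname{vol}\big\{\bm u\in[0,1]^K:g(\bm u)\le c\big\}.
\]
\end{proposition}

The proof, in Appendix~\ref{app:exact}, repeats Steps 2 and 3 with
equality throughout. Fisher's method, Stouffer's method with fixed
positive weights and every other monotone combination may thus be
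applied to the original, non-randomized p-values with their usual
critical values.

\section{Discussion}\label{sec:discussion}

We have reduced the general theorem of \citet{zhang2025} to the identity
\eqref{eq:zero}. Each hypothesis has a separate task: conditional
independence factorizes the expectation, nesting makes one factor zero,
and the validity of the individual tests compares $\psi^{(k)}$ with
$\alpha^{(k)}+D^{(k)}$.

This separation shows how nesting can be relaxed. Keep \eqref{eq:indep},
and suppose that for each nonempty $\cJ$ and each
$\cA\in\underline{\cR}^{\cJ}$ there is some $j\in\cJ$ for which, given
$\bm W$, the statistic $T^{(j)}$ has the same distribution on $\cA$ as
on the set of $\cR^{(j)}$ containing $\cA$. The $j$th factor in
\eqref{eq:zero} is then still zero, so Steps 2 and 3 yield
\eqref{eq:main} with $\bigcap_k\cG^{(k)}$ in place of $\Gbar$. It would
be useful to find designs in which this freedom leads to more powerful
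tests.

\appendix

\section{Technical proofs}

\subsection{Proof of Theorem~\ref{thm:valid}}\label{app:valid}

\begin{proof}
Condition on $\bm W$ and $\bm Z\in\cS$, so that $T$ has distribution
function $F_{\cS}$ and $P=F_{\cS}(T)$. The set
$I=\{x:F_{\cS}(x)\le\alpha\}$ is either empty or an increasing union of
half-lines $(-\infty,x_n]$ with $x_n\in I$. In the first case the event
$\{P\le\alpha\}=\{T\in I\}$ has probability zero, and in the second it
has probability $\lim_nF_{\cS}(x_n)\le\alpha$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exact}}\label{app:exact}

We use the distributional transform \citep{ruschendorf2009}: if a real
random variable $T$ has distribution function $F$, and $\xi$ is uniform
on $[0,1]$ and independent of $T$, then $(1-\xi)F(T-)+\xi F(T)$ is
uniform on $[0,1]$.

\begin{proof}
Condition on $\bm W$, fix $\alpha^{(1)},\dots,\alpha^{(K)}\in[0,1]$, and
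this time let
\[
  D^{(k)}=\Prob\big(U^{(k)}\le\alpha^{(k)}\mid\bm Z\big)-\alpha^{(k)}.
\]
On each set in $\cR^{(k)}$, this is a bounded function of $T^{(k)}$, and
by the distributional transform it has mean zero there. Step 2 of the
proof of Theorem~\ref{thm:main} used nothing else about $D^{(k)}$, so
every nonempty product of distinct $D^{(k)}$'s has mean zero given
$\Gbar$. The $U^{(k)}$ are independent given $\bm Z$, and therefore
\[
  \Prob\big(U^{(k)}\le\alpha^{(k)}\text{ for all }k\mid\Gbar\big)
  =\E\Big\{\prod_{k=1}^K\big(\alpha^{(k)}+D^{(k)}\big)\Bigm|\Gbar\Big\}
  =\prod_{k=1}^K\alpha^{(k)}.
\]
This is the distribution function of $K$ independent uniform variables.
The second claim follows because $U^{(k)}\le P^{(k)}$ for all $k$, so
that $g(U^{(1)},\dots,U^{(K)})\le g(P^{(1)},\dots,P^{(K)})$.
\end{proof}

\end{document}
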